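\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title{One-Counter Energy Games are PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a one-counter energy game, two players move through the configurations of a
one-counter automaton, and one of them must keep an energy level non-negative.
For a single energy dimension, the winner for a given initial credit is known to
be decidable and the winning sets are known to be semilinear. The known proof
gives no complexity bound and does not construct these sets.

We show that the fixed and the unknown initial credit problem are both
PSPACE-complete, even if energy updates are written in binary, and that a
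semilinear representation of the winning sets can be computed in exponential
time. Decidability of the unknown initial credit problem was open. In contrast,
we show that it is undecidable with three energy dimensions.

As a consequence, checking whether a one-counter automaton is simulated by a
one-counter net is PSPACE-complete.
\end{abstract}

\section{Introduction}

An energy game models a system that produces and consumes a resource while it
interacts with an opponent. Every move adds an integer to the energy level.
Player~1 wants this level to stay non-negative forever, and Player~0 wants to
make it negative. The \emph{fixed initial credit problem} asks whether Player~1
wins with a given initial energy. The \emph{unknown initial credit problem} asks
whether he wins with some initial energy.

\medskip\noindent\textbf{Previous work on finite game graphs.}
Here both problems are decidable in every dimension. If the dimension is part of
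the input, the fixed initial credit problem is 2EXPTIME-complete \cite{JLS} and
the unknown initial credit problem is coNP-complete \cite{CDHR}.

\medskip\noindent\textbf{Previous work on infinite game graphs.}
Abdulla, Atig, Hofman, Mayr, Narayan Kumar and Totzke \cite{A} studied energy
games on pushdown and one-counter automata. Their main theorem
\cite[Theorem~5]{A} states that, for one counter and one energy dimension, the
fixed initial credit problem is decidable and the winning sets are semilinear.
They also proved this problem undecidable for a stack, and for one counter with
two energy dimensions. Their algorithm combines two semi-decision procedures.
They left open how to construct the winning sets, and whether the unknown
initial credit problem for one-counter games is decidable.

The closest complexity results concern one-counter nets, which have no zero
tests. Simulation between two nets is PSPACE-complete \cite{HLMT,Srba}, and
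EXPSPACE-complete if updates are binary \cite{JOS}. The upper bounds rest on the
belt theorem, which uses monotonicity in both counters. One-counter energy games
are monotone in the energy only. Sa\u{g}lam and Zetzsche \cite{SZ} recently
classified a different family of games, in which the energy semantics applies to
the entire storage.

\medskip\noindent\textbf{Our contribution.}
We prove that the least winning credit, as a function of the counter, has a
periodic description in which all numbers are at most exponential. It follows
that both initial credit problems are PSPACE-complete, that the winning sets are
effectively semilinear, and that the PSPACE bound of \cite{HLMT} for strong
simulation survives the addition of zero tests to the simulated system. The
proof uses neither the belt theorem nor the semilinearity result of \cite{A}. We
also prove the unknown initial credit problem undecidable from dimension three
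on.

Three of our tools adapt known ideas. Lemma~\ref{lem:paths} is a version of the
black-white vector travel of Jan\v{c}ar, Osi\v{c}ka and Sawa \cite{JOS}. One
step of Lemma~\ref{lem:pieces} uses additive chains, which Misiurewicz, Nussbaum
and others used to bound the periods of sup-norm nonexpansive maps (see
\cite{LN}). The construction in Section~\ref{sec:transport} is modelled on
inf-convolution \cite{LL}.

\section{Preliminaries}

\begin{definition}
A \emph{one-counter energy game} $G$ has a finite set of states
$Q=Q_0\uplus Q_1$ and finite sets of transitions
$\delta\subseteq Q\times\{-1,0,1\}\times Q\times\Z$ and
$\delta_0\subseteq Q\times\{0,1\}\times Q\times\Z$. A \emph{position} is a pair
$(q,m)\in Q\times\N$, and $m$ is its \emph{column}. A transition $(q,d,r,w)$
gives a move of \emph{weight} $w$ from $(q,m)$ to $(r,m+d)$ if it lies in
$\delta$ and $m+d\ge0$, or if it lies in $\delta_0$ and $m=0$. We assume that
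every position has a move. Player~$i$ chooses the move at states in $Q_i$.
Player~1 wins a play with initial credit $E\in\N$ if every prefix has total
weight at least $-E$.
\end{definition}

Weights are written in binary. In higher dimensions, which occur only in
Section~\ref{sec:undec}, weights and credits are vectors and are compared
componentwise.

Let $W(q,m)\in\N\cup\{\infty\}$ be the least credit with which Player~1 wins
from $(q,m)$. A \emph{potential} is a map $U:Q\times\N\to\N\cup\{\infty\}$ such
that $U(z')\le U(z)+w$ for every move $z\to z'$ of weight $w$ if $z$ belongs to
Player~0, and for some such move if $z$ belongs to Player~1. A potential gives
Player~1 a positional strategy that wins from $z$ with credit $U(z)$. Hence $W$
is the least potential.

\medskip\noindent\textbf{Problems about energy games.}
Given $G$, $q$, and $m,E$ in binary, the fixed initial credit problem asks
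whether $W(q,m)\le E$. The unknown initial credit problem asks whether
$W(q,m)<\infty$. We call a number \emph{small} if its absolute value is at most
$2^{\pi(|G|)}$ for a fixed polynomial $\pi$, which can be read off from the
proofs. In particular, ``small'' never hides a dependence on anything but $|G|$.

\medskip\noindent\textbf{Outline of the results.}
The main task is to show that finite credits at low counter values are small.
The difficulty is that these credits depend on each other through arbitrarily
high excursions of the counter. For instance, Player~1 may choose a counter
value $k$, after which Player~0 demands energy $x_1-k$ or $x_2+k$. For
$x_1\ge x_2$ this costs $\lceil (x_1+x_2)/2\rceil$, and zero tests can feed this
average back into $x_1$ and $x_2$.

Section~\ref{sec:systems} translates the game into a system of difference
constraints. Section~\ref{sec:main} shows that least solutions consist of few
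periodic pieces, and uses this to deform them and to exclude large gaps between
credits. Section~\ref{sec:undec} treats higher dimensions.

\section{Energy Games vs.\ Constraint Systems}\label{sec:systems}

Let $\omega\ge1$ bound the absolute values of the weights, and put
\[
l=(|Q|+2)^{|Q|},\qquad L=2|Q|\,l\,\omega,\qquad n=|Q|+1 .
\]
Our first lemma includes an effective form of the periodicity of infinite values
in \cite[Lemma~8]{A}.

\begin{lemma}\label{lem:lip}
There is a $P$ with $1\le P\le l$ such that, for all $q$ and all $m\ge l$, the
values $W(q,m)$ and $W(q,m+P)$ are both infinite or differ by at most $L$.
\end{lemma}
\begin{proof}
Consider the number $0$ and the finite values of $W$ in columns $0,\dots,l$.
Join two of these numbers if they differ by at most $\omega$. Call $0$ and the
finite values in column $l$ \emph{anchors}. Let $Y$ be the set of positions in
these columns whose value is finite and not connected to an anchor. If a move
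$z\to z'$ leaves $Y$ and satisfies the potential inequality, then
$W(z')<W(z)-\omega$. So lowering $W$ by $1$ on $Y$ gives a potential, and $Y$
must be empty. Thus every finite value in these columns is within $L/2$ of an
anchor.

There are at most $|Q|+1$ anchors. By the pigeonhole principle, the claimed
relation holds between two columns $a<a+P\le l$. The function that equals $W$ up
to column $a$, and $\min(W(q,m),W(q,m+P)+L)$ for $m\ge a$, is therefore a
potential. So is the function that equals $W$ up to column $a+P$, and
$\min(W(q,m),W(q,m-P)+L)$ for $m\ge a+P$. Both are at least $W$, which proves
the lemma.
\end{proof}

Call $l,l+P,l+2P,\dots$ the \emph{main columns}. The set $Q'$ of states with a
finite value is the same in all of them. A \emph{stage} is a play that is
stopped as soon as a move ends in a main column; it may be infinite. The
\emph{loss} of a path is minus its weight. A positional strategy $\tau$ of
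Player~1 is \emph{admissible} at $z$ if no $\tau$-stage from $z$ ends in a state
outside $Q'$, and the losses of the prefixes of these stages are bounded above.
In that case, let $c_\tau\ge0$ be the largest loss of a prefix, and let
$c_\tau(z')$ be the largest loss of a stage that ends in $z'$, if there is one.
No cycle inside such a stage has positive loss, so these numbers lie in
$[-L,L]$. We have
\begin{equation}\label{eq:stage}
W(z)=\min_{\tau\text{ admissible at }z}\
\max\Bigl(c_\tau,\ \max_{z'}\bigl(W(z')+c_\tau(z')\bigr)\Bigr).
\end{equation}
For ``$\le$'', Player~1 follows $\tau$ for one stage and then plays optimally.
For ``$\ge$'', take the strategy given by the potential $W$.

We now keep only the main columns, renumbered $0,1,2,\dots$, and add a state
$\bot$ that represents energy zero. Let $R=Q'\cup\{\bot\}$, so that $|R|\le n$.

\begin{definition}
An \emph{option} is a set of triples $(r,d,c)$ with $r\in R$, $d\in\{-1,0,1\}$
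and $c\in\Z\cap[-L,L]$. At position $(q,j)$, such a triple \emph{leads to}
$(r,j+d)$. A function $U$ \emph{satisfies} an option at $(q,j)$ if
$U(r,j+d)+c\le U(q,j)$ for all its triples.
\end{definition}

For $q\in Q'$, a strategy $\tau$ that is admissible at $(q,l+jP)$ defines an
option. It consists of $(\bot,0,c_\tau)$ and of the triples $(r,d,c_\tau(z'))$
for the possible endpoints $z'=(r,l+(j+d)P)$. For $j=0$ we call these the
\emph{initial options} of $q$. For $j\ge1$ the resulting set $O_q$ of options
does not depend on $j$. The state $\bot$ has the empty initial option, and
$O_\bot$ contains just the option $\{(\bot,-1,0)\}$. Finally, for each $q\in R$
we add the triples $(q,-1,-L)$ and $(q,1,-L)$ to every option in $O_q$.

\begin{definition}
A \emph{solution} is a map $U:R\times\N\to\Z$ that satisfies some option of
$O_q$ at every $(q,j)$ with $j\ge1$, and has $U(q,1)-L\le U(q,0)$ for all $q$.
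It is \emph{full} if, for all $q$, it also satisfies an initial option of $q$ at
$(q,0)$ and has $U(q,0)\ge0$.
\end{definition}

Every solution is $L$-Lipschitz in $j$. Solutions are closed under adding an
integer, under shifting to the left, and under pointwise infima that are finite.

\begin{lemma}\label{lem:full}
The least full solution is the map $V^*$ with $V^*(q,j)=W(q,l+jP)$ for
$q\in Q'$ and $V^*(\bot,j)=0$.
\end{lemma}
\begin{proof}
It is a full solution by \eqref{eq:stage} and Lemma~\ref{lem:lip}. Any full
solution $U$ has $U(\bot,\cdot)\ge0$. So Player~1 wins from $(q,l+jP)$ with
credit $U(q,j)$, by following in each stage the strategy behind a satisfied
option.
\end{proof}

For $x\in\Z^R$, let $V^x$ be the least solution with $V^x(\cdot,0)\ge x$. It
exists by the closure properties above. It is monotone in $x$, and
$V^{x+k}=V^x+k$ for $k\in\Z$. For $x^*=V^*(\cdot,0)$ we have $V^{x^*}\le V^*$,
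with equality in column $0$. Hence $V^{x^*}$ is full, and $V^*=V^{x^*}$.

For $z=(q,j)$ we write $z+k=(q,j+k)$. When $V$ is understood, we write
$D_k(z)=V(z+k)-V(z)$.

\begin{lemma}[Paths]\label{lem:paths}
Let $V=V^x$ and $k\ge1$. Every position starts a sequence of distinct positions,
infinite or ending in column $0$, such that in each step
\begin{enumerate}
\item the column changes by at most $1$, and $V$ changes by at most $L(2k+1)$;
\item $D_k$ does not decrease, and if $D_k$ is unchanged then $V$ changes by at
most $L$.
\end{enumerate}
The same holds with ``increase'' in place of ``decrease''.
\end{lemma}
We call these sequences \emph{ascending} and \emph{descending $k$-paths},
respectively.
\begin{proof}
Call a triple \emph{tight} at a position if its inequality is an equality for
$V$. Let $X_0$ be column $0$. Obtain $X_{i+1}$ from $X_i$ by adding the
positions at which every satisfied option has a tight triple leading into $X_i$.
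Let $Y$ be the complement of $\bigcup_iX_i$. As there are finitely many options,
each position in $Y$ has a satisfied option whose tight triples all lead into
$Y$. So lowering $V$ by $1$ on $Y$ gives a solution, and $Y$ is empty. The
\emph{rank} of $z$ is the least $i$ with $z\in X_i$.

Let $z,z'$ have the same state and lie in positive columns at distance $k$. Take
an option that is satisfied at $z$. If it fails at $z'$, choose a triple that
fails there. Otherwise choose a triple that is tight at $z'$ and lowers its
rank. The triple leads from $z,z'$ to positions $z_1,z_1'$ with
\[
V(z_1)+c\le V(z),\qquad V(z_1')+c\ge V(z').
\]
The two slacks add up to the increase of the difference $V(z')-V(z)$, and this
increase is at most $2Lk$. If it is zero, both inequalities are equalities and
the rank of $z'$ falls. So iterating this step never repeats a pair. Taking
$z'=z+k$ gives the ascending path, and taking $z=z'+k$ gives the descending one.
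\end{proof}

\section{The main complexity result}\label{sec:main}

All our upper bounds come from the following theorem.

\begin{theorem}\label{thm:periodic}
There are small numbers $m_0$ and $P_0\ge1$ such that, for every $q$ and every
$m\ge m_0$, the sequence $(W(q,m+kP_0))_{k\in\N}$ is constantly $\infty$ or an
arithmetic progression. Moreover, every finite value $W(q,m)$ is at most a small
multiple of $m+1$.
\end{theorem}

We first derive the main result from it.

\begin{theorem}\label{thm:main}
The fixed and the unknown initial credit problem for $1$-dimensional one-counter
energy games are PSPACE-complete. Hardness holds already for weights in
$\{-1,0\}$. A semilinear representation of Player~1's winning set can be
computed in polynomial working space, and hence in exponential time.
\end{theorem}
\begin{proof}
To certify an upper bound on a value of $W$, we guess a potential $U$ of the
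form described in Theorem~\ref{thm:periodic}. We guess $m_0$ and $P_0$, and then
the columns $0,\dots,m_0+P_0+1$ of $U$, one after the other. From column $m_0$
on, we also guess for each finite entry the non-negative difference of its
progression. All these numbers have polynomially many bits. We store three
consecutive columns, the columns $m_0$ and $m_0+1$, and the entry that
determines the queried value.

In columns up to $m_0$ we check the potential condition directly. For
$m_0<m\le m_0+P_0$ we check it in all columns $m+kP_0$ at once. For each state,
this asks whether a conjunction or disjunction of linear inequalities in the one
variable $k$ holds for all $k\in\N$, which takes polynomial time. At the end we
check that the last two columns continue the progressions of columns $m_0$ and
$m_0+1$, with the same differences. Thus both problems lie in
$\mathrm{NPSPACE}=\mathrm{PSPACE}$, and values of $W$ can be computed in
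polynomial space.

Let $b$ be an explicit small bound on $m_0$ and $P_0$. We search for a positive
$p\le b$ such that, for all $q$ and $m\ge b$, the values $W(q,m)$, $W(q,m+p)$,
$W(q,m+2p)$ are all infinite or in arithmetic progression. It suffices to check
$m\le3b$, because along $m+kP_0$ finiteness is constant and the second
difference is affine in $k$. The columns below $b+2p$ then give a semilinear
representation of $\{(q,m,E):E\ge W(q,m)\}$.

For hardness we use non-emptiness of alternating finite automata over a
one-letter alphabet, which is PSPACE-hard \cite{JS}. Player~0 raises the counter
to a value $m$ of her choice. The acceptance game for the word of length $m$ is
then played with her as the existential player. Each letter decrements the
counter, and a zero test detects the end of the word. Acceptance leads to a loop
of weight $-1$, and all other weights are $0$. The least initial credit is
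$\infty$ if the language is non-empty, and $0$ otherwise.
\end{proof}

\begin{theorem}\label{thm:sim}
Deciding whether a configuration of a one-counter automaton is simulated by a
configuration of a one-counter net is PSPACE-complete, and the simulation
preorder is effectively semilinear.
\end{theorem}
\begin{proof}
By \cite[Lemma~2]{A}, one can construct in logarithmic space a one-counter
energy game with states $(q,q',0)$ such that $qm$ is simulated by $q'E$ iff
$W((q,q',0),m)\le E$. Now apply Theorem~\ref{thm:main}. The problem is
PSPACE-hard already for two nets \cite{Srba}.
\end{proof}

The remainder of the section proves Theorem~\ref{thm:periodic}.

\subsection{Least solutions have few pieces}

Put $\Pi=n^{n^2}$. A \emph{class} modulo $p$ is a set of positions
$\{(q,j):j\equiv a\pmod p\}$. An interval of columns is a \emph{piece} of $V$,
with \emph{period} $p\le\Pi$, if within this interval the values of $V$ on each
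class modulo $p$ form an arithmetic progression. The difference of the
progression, divided by $p$, is the \emph{slope} of the class and of its
positions. A single column is always a piece.

\begin{lemma}\label{lem:pieces}
There is a small $K$ such that, for every $x\in\Z^R$, the set $\N$ can be
partitioned into at most $K$ pieces of $V=V^x$.
\end{lemma}
\begin{proof}
It suffices to bound the number of pieces for every finite interval. Indeed,
subintervals of pieces are pieces, so choosing maximal pieces from the left then
gives the same bound for $\N$. We use the small constants
\[
\kappa=n\Pi,\quad \beta=4L\Pi,\quad \rho=2\kappa^2\beta,\quad J=2\rho,\quad
H=(nJ+1)\Pi,\quad \Gamma=L(2H+1).
\]
Say that a finite interval $I$ has \emph{level} $i$ if there are $p\le n^{ni}$
and a union $Z$ of classes modulo $p$ with the following properties.
\begin{itemize}
\item $Z$ has at most $n-i$ positions in each column.
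\item Within $I$, the values on each class outside $Z$ form an arithmetic
progression.
\item $Z$ is \emph{isolated} in $I$: if $z\in Z$ and $z'\notin Z$ lie in equal or
adjacent columns of $I$, then $|V(z)-V(z')|>\Gamma$.
\end{itemize}
Every interval has level $0$, and intervals of level $n$ are pieces. We show
that an interval $I$ of level $i<n$ splits into a small number of single columns
and intervals of level $i+1$. The $n$-th power of this number is still small, so
the lemma follows. We may assume $Z\ne\emptyset$. The plan is to remove from $Z$
some classes of maximal slope. By isolation, a $k$-path with $k\le H$ that starts
in $Z$ stays in $Z$ as long as it stays in $I$.

\smallskip\noindent\emph{Step 1: making the maximal increments constant.}
For each positive multiple $k\le H$ of $p$, let $a_k(j)$ be the maximum of $D_k$
over the positions of $Z$ in column $j$, or $-\infty$ if there are none. For
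$j_1<j<j_2$ in $I$, an ascending $k$-path from column $j$ reaches column $j_1$
or $j_2$. Hence $a_k(j)\le\max(a_k(j_1),a_k(j_2))$, so every sublevel set of
$a_k$ in $I$ is an interval. As $a_k$ takes at most $2LH+2$ values, $I$ splits
into a small number of intervals on which all $a_k$ are constant. We cut those
with at most $4H$ columns into single columns. Let $I'$ be one of the others,
and let $j^*$ be its middle column. The constants $a_k$ on $I'$ are finite, and
$a_{k+k'}\le a_k+a_{k'}$ whenever $k+k'\le H$.

\smallskip\noindent\emph{Step 2: some multiple $p'\le n^np$ of $p$ has
$a_{Jp'}=Ja_{p'}$.}
In this step we only use columns of $I'$ congruent to $j^*$ modulo $p$. A state
$q$ with $(q,j^*)\in Z$ \emph{witnesses} a pair $j<j'$ if
$V(q,j')-V(q,j)=a_{j'-j}$. Every pair at distance at most $H$ has a witness. Call
a multiset $X$ of positive multiples of $p$, with sum $\sigma\le H$,
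\emph{additive} if $a_\sigma=\sum_{k\in X}a_k$. By subadditivity, non-empty
submultisets of additive multisets are additive.

Label each of the columns $j^*,j^*+p,\dots,j^*+n^np$ by the vector that records,
for every $q$, the largest number of steps in a chain of these columns that ends
there and whose steps are all witnessed by $q$. The $n^n+1$ labels are distinct,
so some entry is at least $n$. The step lengths of such a chain give an additive
multiset $\{k_1,\dots,k_n\}$ with sum at most $n^np\le\Pi$.

Now let $X\supseteq\{k_1,\dots,k_n\}$ be additive, with sum $\sigma\le H-\Pi$.
Put $j_t=j^*-k_1-\dots-k_t$ for $0\le t\le n$. Two of the $n+1$ pairs
$(j_t,j_t+\sigma)$ have a common witness $q$, say those with indices $t<t'$.
Split these two pairs into the steps of $X$. The increment of $q$ must be
maximal in every step, so
\[
V(q,j^*)-V(q,j_{t'})=\sum_{v\le t'}a_{k_v},\qquad
V(q,j_t+\sigma)-V(q,j^*)=a_\sigma-\sum_{v\le t}a_{k_v}.
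\]
Adding these equations shows that $X$ remains additive when we add further
copies of $k_{t+1},\dots,k_{t'}$. By the choice of $H$ we can do this $nJ$
times. Then some $k_v$ occurs at least $J$ times, and we take $p'=k_v$.

\smallskip\noindent\emph{Step 3: paths of maximal slope are almost straight.}
From now on, classes are taken modulo $p'$; there are at most $\kappa$ of them.
Put $y(q,j)=V(q,j)-j\,a_{p'}/p'$. For $z\in Z$ in $I'$, the number
$y(z)-y(z+p')$ is a non-negative integer. Call $z$ a \emph{drop} if this number
is positive, and \emph{flat} if $y(z+Jp')=y(z)$. By Step~2, every column of $I'$
has a flat position. Within $I'$, an ascending $Jp'$-path from a flat position
consists of flat positions; we call it a \emph{flat path}. Likewise, a
descending $p'$-path from a drop consists of drops. By Lemma~\ref{lem:paths},
$y$ changes by at most $\beta$ per step on both kinds of path.

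Let $I''$ be $I'$ without its first and last $H$ columns. We claim that the
difference $b$ between the largest and the least value of $y$ on a flat path
inside $I''$ is at most $4\rho\beta$. The path has at least $b/\beta$ distinct
values, so $g\ge b/(\beta\kappa)$ of them occur in a single class. For each of
these $g$ values except the least, take the last position of the class in $I''$
with that value. These $g-1$ positions are drops. They are more than $J=2\rho$
columns apart, because each of the values is attained at a flat position.

From each of these drops take the first $\rho$ positions of a descending
$p'$-path. This gives $\rho(g-1)$ distinct drops in $I'$, whose $y$-values lie
in an interval of length $b+2\rho\beta$. The $y$-values of different drops in one
class differ by at least $1$. Therefore
\[
2\kappa b-\rho\ \le\ \rho(g-1)\ \le\ \kappa(b+2\rho\beta+1),
\]
and the claim follows.

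\smallskip\noindent\emph{Step 4: removing classes.}
Every flat path that starts in $I''$ reaches one of its two end columns. So the
$y$-value of each flat position in $I''$ is within $4\rho\beta$ of one of the at
most $2n$ values in those columns. Let $Y$ be the set of reals within
$4\rho\beta+\kappa(\Gamma+L)$ of these $2n$ values. Only a small number of drops
$z$ in $I''$ have $y(z)\in Y$ or $y(z+p')\in Y$. Cut $I''$ after the column of
each of them. Cut $I'\setminus I''$, and all resulting intervals with at most
$2\Pi$ columns, into single columns.

In a remaining interval $I'''$, every class of $Z$ that takes a $y$-value in $Y$
is constant in $y$. Start with the class of a flat position $z$ in the middle of
$I'''$. As long as possible, add a class of $Z$ that has, in $I'''$, a $y$-value
within $\Gamma+L$ of that of a class already chosen. There are fewer than
$\kappa$ additions, so all these values lie in $Y$, and all chosen classes are
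constant in $y$. Let $Z'$ be their union. Then $Z\setminus Z'$ is isolated in
$I'''$. The flat path from $z$ stays in $Z'$ while it is in $I'''$, and it
visits $p'$ consecutive columns there. So $Z'$ meets every column. Thus $p'$ and
$Z\setminus Z'$ show that $I'''$ has level $i+1$.
\end{proof}

\subsection{Deforming solutions}\label{sec:transport}

Within a piece, the graph of $V$ on a class lies on a straight line. We build
new solutions by moving these lines while keeping their slopes. Let $\Sigma$ be
the set of fractions in $[-L-1,L+1]$ with denominator at most $\Pi$. It contains
all slopes, and distinct elements differ by at least $\gamma=\Pi^{-2}$. Put
$e=2L+1$.

Fix $V=V^x$ and integers $j_0\ge0$, $1\le p\le\Pi$ and $\mu>\Pi^2$. Partition
the columns $j\ge j_0$ into at most $K$ pieces. A position in these columns is
\emph{special} if it is within $\mu$ columns of an end of its piece, and
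\emph{regular} otherwise. For $\nu\in\Sigma$ define the \emph{intercept}
\[
b_\nu(q,j)=V(q,j)-\nu j .
\]
A number is \emph{critical} if it equals $b_\nu(z)$ for some special $z$ and
some $\nu\in\Sigma$. If $z$ is regular with slope $s$, then $b_s(z)$ is critical
too, since $b_s$ is constant on the class of $z$ in its piece. The set $X$ of
reals within $e$ of a critical number has measure at most $\eta$, where we put
\begin{equation}\label{eq:const}
\eta=4enK(\mu+1)|\Sigma|,\qquad E=e(1+2\Pi^2)+2\eta,\qquad h=E/\gamma^2 .
\end{equation}
These three numbers are small if $\mu$ is.

A \emph{profile} is a family $(F_\nu)_{\nu\in\Sigma}$ of non-decreasing
$2$-Lipschitz real functions that tend to $-\infty$ at $-\infty$. It prescribes
new intercepts. We correct it so that short distances between lines are
preserved exactly:
\[
g_\nu(b)=F_\nu\bigl(b-f(b)\bigr)+f(b),\qquad\text{where }
f(b)=\int_0^b\mathbf 1_X .
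\]
Then $g_\nu$ is non-decreasing and $2$-Lipschitz, $|g_\nu-F_\nu|\le\eta$, and for
$|u|\le e$ we have
\begin{equation}\label{eq:g}
g_\nu(b+u)=g_\nu(b)+u\ \text{ if $b$ is critical},\qquad
g_\nu(b+u)\le g_\nu(b)+u+e\ \text{ always}.
\end{equation}
For $i\in\Z$ put
\begin{gather*}
T_\nu(z,i)=F_\nu(b_\nu(z))+\nu i,\qquad
A_\nu(z,i)=g_\nu(b_\nu(z))+\nu i,\qquad A=\max_{\nu\in\Sigma}A_\nu,\\
U(q,i)=\min\bigl\{\lceil A((q,j),i)\rceil:\ j\ge j_0,\ j\equiv i\ (\mathrm{mod}\ p)\bigr\}.
\end{gather*}
The minimum exists, because $b_{-L-1}(q,j)\ge V(q,0)$ gives
\begin{equation}\label{eq:lower}
A((q,j),i)\ge g_{-L-1}(V(q,0))-(L+1)i .
\end{equation}

A regular position $z$ with slope $s$ is \emph{balanced for $i$} if, for all
$\nu_-<s<\nu_+$ in $\Sigma$,
\begin{equation}\label{eq:bal}
\min\bigl(T_{\nu_-}(z,i),T_{\nu_+}(z,i)\bigr)\le T_s(z,i)-E .
\end{equation}
Since $h(s-\nu_-)(\nu_+-s)\ge E$, inequality \eqref{eq:bal} holds whenever
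$\nu\mapsto F_\nu(b_\nu(z))+h\nu^2$ is concave on $\{\nu_-,s,\nu_+\}$.

\begin{lemma}[Deformation]\label{lem:deform}
Suppose that all regular positions with state $q$ are balanced for $i$, and that
the minimum defining $U(q,i)$ is attained at some $j>j_0$. Then $U$ satisfies an
option of $O_q$ at $(q,i)$.
\end{lemma}
\begin{proof}
Call $z$ \emph{stable} if, for each $\nu$, either $b_\nu(z)$ is critical or
$A_\nu(z,i)\le A(z,i)-e$. Special positions are stable. We first find a stable
minimizer in a column greater than $j_0$.

Let $z$ be an unstable minimizer. It is regular, say with slope $s$, and
$A_\nu>A_s-e$ for some $\nu\ne s$. Suppose $\nu>s$. As $z$ is balanced, all terms
with $\nu'<s$ satisfy $A_{\nu'}\le A_s-e-2e\Pi^2$. Replace $z$ by $z+t$, where
$t\le\Pi^2$ is $p$ times the period of the piece. The term $A_s$ is unchanged,
and the terms of larger slope do not increase. The terms of smaller slope
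increase by at most $2e\Pi^2$, so they remain at most $A_s-e$. Thus $z+t$ is a
minimizer. If it is unstable, this is again due to a slope greater than $s$, and
we repeat. The process stops: either we reach a special position, or the piece
is infinite and the terms of larger slope tend to $-\infty$. If $\nu<s$ we move
left in the same way. We then stop at a special position at the latest, and stay
beyond column $j_0$ because $\mu>\Pi^2$.

Let $z=(q,j)$ be the stable minimizer, and take an option that $V$ satisfies at
$z$. For each of its triples $(r,d,c)$ we have
$b_\nu(r,j+d)\le b_\nu(z)-c-\nu d$, where $|c+\nu d|\le e$. By \eqref{eq:g} and
stability,
\[
A_\nu((r,j+d),i+d)+c\le A(z,i)\qquad\text{for all }\nu\in\Sigma .
\]
Since $j+d\ge j_0$, this gives $U(r,i+d)+c\le U(q,i)$.
\end{proof}

The first application shows that least solutions can be rescaled with a small
additive error.

\begin{lemma}[Scaling]\label{lem:scale}
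There is a small $C$ with the following property. If $x,x'\in\Z^R$,
$\lambda\in[\frac12,2]$ and $x'\le\lambda x$, then
$V^{x'}(q,\lambda j)\le\lambda V^x(q,j)+C$ whenever $j,\lambda j\in\N$.
\end{lemma}
\begin{proof}
Take $V=V^x$, $j_0=0$, $p=1$, $\mu=\Pi^2+1$ and $F_\nu(b)=\lambda b-h\nu^2$. As
$b_\nu(z)$ is affine in $\nu$, all regular positions are balanced. Interpolate
$V(q,\cdot)$ linearly, and put $\varphi_q(i)=\lambda V(q,i/\lambda)$ for
$i\ge0$. This function is $L$-Lipschitz. With $o=i-\lambda j$ we have
$T_\nu((q,j),i)=\lambda V(q,j)+\nu o-h\nu^2$ and
$|\lambda V(q,j)-\varphi_q(i)|\le L|o|$. So for a small $C_1$,
\[
\varphi_q(i)+|o|-C_1\ \le\ \lceil A((q,j),i)\rceil\ \le\ \varphi_q(i)+e|o|+C_1 .
\]
Some $j$ has $|o|\le1$. Hence $|U(q,i)-\varphi_q(i)|\le C_1+e$, and every
minimizer has $|o|\le2C_1+e$. For $i\ge i_0=\lceil2C_1+e\rceil+1$, every
minimizer therefore has $j>0$. By Lemma~\ref{lem:deform}, the map
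$(q,i)\mapsto U(q,i+i_0)$ is a solution, and it is within a small distance of
$\varphi_q(i)$. Since $\varphi_q(0)\ge x'_q$, adding a small constant makes it at
least $x'$ in column $0$, and thus at least $V^{x'}$ everywhere.
\end{proof}

\subsection{The periodic tail}

We now allow boundary values $-\infty$. For $\Delta\in\N$, a
\emph{$\Delta$-vector} is an $x\in(\{-\Delta,\dots,0\}\cup\{-\infty\})^R$. Let
$x^N$ arise from $x$ by replacing $-\infty$ with $-N$, and put
$V^x=\lim_{N\to\infty}V^{x^N}$. This is a decreasing limit of integer-valued
$L$-Lipschitz functions. So every state $q$ is either \emph{live}, meaning that
$V^x(q,\cdot)$ is finite, or \emph{dead}, meaning that it is constantly
$-\infty$. At each position with a live state, the limit is attained. Hence
Lemma~\ref{lem:pieces} also holds for $V^x$ restricted to the live states: it
holds on every finite interval, and we choose maximal pieces as before.

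Put $\Delta'=\Delta+2C$. We call a number \emph{$\Delta$-small} if it is at most
a small multiple of $\Delta+1$. Linearity in $\Delta$ matters, because we shall
iterate such bounds.

\begin{lemma}\label{lem:tail}
Let $x$ be a $\Delta$-vector. There are a period $p\le\Pi$, a $\Delta$-small
$j_0$, and a slope $s_q\in\Sigma\cap[-L,L]$ for each live $q$, such that
$V^x(q,j)-s_qj$ lies in $[-\Delta',\Delta']$ for all $j$ and is $p$-periodic for
$j\ge j_0$.
\end{lemma}
\begin{proof}
Obtain $y$ from $x$ by replacing the finite entries with $0$. Then
$V^y-\Delta\le V^x\le V^y$, so $x$ and $y$ have the same live states. Since
$y^{2N}=2y^N$, Lemma~\ref{lem:scale} for $\lambda=2$ and $\lambda=\frac12$ gives
$|V^y(q,2j)-2V^y(q,j)|\le2C$ for live $q$. By iteration,
$|2^{-k}V^y(q,2^kj)-V^y(q,j)|\le2C$ for all $k$. In the last piece of $V^y$, all
classes with state $q$ have the same slope $s_q$, by the Lipschitz property.
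Letting $k\to\infty$ gives $|V^y(q,j)-s_qj|\le2C$, and the first claim follows.

Put $j_1=\lceil(2\Delta'+L(2\Pi^2+3))/\gamma\rceil$. From column $j_1$ on, the
values of live states $q,r$ with $s_q\ne s_r$, in equal or adjacent columns,
differ by more than $L(2\Pi^2+1)$. Partition these columns into at most $K$
pieces of $V^x$. Let $j_0$ be the start of the first piece with more than
$2\Delta'/\gamma+2\Pi^2$ columns. Then $j_0$ is $\Delta$-small. In this piece,
and in the last one, the first claim forces every class with state $q$ to have
slope $s_q$. Let $p$ be the period of the last piece, and let $k\le\Pi^2$ be the
product of the two periods. Then $D_k(q,j)=ks_q$ for $j=j_0$ and for all large
$j$.

Fix a large column $j_2$. Choose $N$ so large that, up to column $j_2+k$, the
function $V^{x^N}$ equals $V^x$ on live states, and its values on dead states lie
more than $L(2k+1)$ below all these values. Let $q$ be live and $j_0<j<j_2$. The
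ascending and descending $k$-paths of $V^{x^N}$ from $(q,j)$ stay among live
states $r$ with $s_r=s_q$ until they reach column $j_0$ or $j_2$. Hence
$D_k(q,j)=ks_q$. So $V^x(q,j)-s_qj$ is $k$-periodic from $j_0$ on. As it is
eventually $p$-periodic, it is $p$-periodic from $j_0$ on.
\end{proof}

\subsection{Closing large gaps}

The next lemma is the central step. It shows that some boundary value $-\infty$
can be raised to a $\Delta$-small depth without affecting the high values near
the boundary.

\begin{lemma}[Lifting]\label{lem:lift}
There is a small integer $B\ge1$ with the following property. For every
$\Delta$-vector $x$ with an entry $-\infty$, there is a solution $\widetilde U$
with
\begin{equation}\label{eq:lift}
\widetilde U(\cdot,0)\ge x,\qquad
\widetilde U\le\max(V^x,-\Delta-L)\ \text{ in columns $0$ and $1$},
\end{equation}
and with $\widetilde U(q^*,0)>-B(\Delta+1)$ for some $q^*$ such that
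$x_{q^*}=-\infty$.
\end{lemma}
\begin{proof}
If some $q^*$ with $x_{q^*}=-\infty$ is live, then $V^x(q^*,0)\ge-\Delta'$, and
$\widetilde U=V^{x^N}$ works for large $N$. So assume that all such states are
dead. We shall deform $V^{x^N}$ for a huge $N$. The lines of $V^x$ stay where
they are, and the other lines are moved towards the origin. The cost is one small
factor for each distinct slope of $V^x$, and there are at most $n$ of these.

\smallskip\noindent\emph{Step 1: the profile.}
Take $p$, $j_0$ and the $s_q$ from Lemma~\ref{lem:tail}. Let
$\nu_1<\dots<\nu_m$ be the distinct slopes $s_q$. Put
$\mu=\lceil4C/\gamma\rceil+2\Pi^2$, take $\eta,E,h$ from \eqref{eq:const}, and
define
\begin{align*}
i_0&=j_0+\lceil(2\Delta'+E)/\gamma\rceil, &
h_1&=2h(L+1)+1+E/\gamma,\\
\theta&=\Delta'+h_1(L+1)+h(L+1)^2, &
\chi_0&=\Delta'+\eta+e(i_0+1)+L+2 .
\end{align*}
Define the convex non-decreasing function
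\[
\chi(\nu)=\chi_0+\sum_{t=1}^m\alpha_t\max(0,\nu-\nu_t-\gamma),
\qquad \alpha_t=\frac{\chi(\nu_t+\gamma)+\theta}{\gamma}.
\]
This is not circular, since $\chi(\nu_t+\gamma)$ involves only
$\alpha_1,\dots,\alpha_{t-1}$. By induction on the number of summands,
$\chi(L+1)+\theta\le(\chi_0+\theta)(1+e/\gamma)^n$. So $M=\chi(L+1)+2\theta$ is
$\Delta$-small.

Fix an integer $J\ge\max(2M/\gamma,\ i_0+p)$. Choose $N$ so large that
$V=V^{x^N}$ equals $V^x$ on live states up to column $J$, and that
\[
u=-\max\{V(q,0):q\text{ dead}\}
\]
is at least $4eMJ$. Let $q^*$ attain this maximum. Put $\lambda=2M/u$, so that
$\lambda J\le1$. We apply Section~\ref{sec:transport} to $V,j_0,p,\mu$ and the
profile $F$ given by
\begin{align*}
F^0_\nu(b)&=\min\bigl(-\chi(\nu),\ \lambda b+h_1\nu+\theta\bigr)-h\nu^2,\\
F_\nu(b)&=\begin{cases}
\max\bigl(F^0_\nu(b),\min(b,\Delta')\bigr)&\text{if }\nu\in\{\nu_1,\dots,\nu_m\},\\
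F^0_\nu(b)&\text{otherwise.}\end{cases}
\end{align*}
Let $U$ be the resulting function. Note that
$\min(-M,\lambda b)\le F^0_\nu(b)\le-\chi_0$. In particular,
\begin{equation}\label{eq:nobump}
F_\nu(b)=F_\nu^0(b)\qquad\text{for }b\le-M .
\end{equation}

\smallskip\noindent\emph{Step 2: three estimates.}

(a) Let $z=(q,j)$ with $q$ dead and $j\le J$. Then
$b_\nu(z)\le-u+eJ\le-u/2\le-M$ for all $\nu\in\Sigma$.

(b) Let $z=(q,j)$ be regular with slope $s$, and let $j>J$. Then $b_\nu(z)\le-M$
for all $\nu>s$ in $\Sigma$. To see this, choose a multiple $k$ of the period of
its piece with $2C/\gamma\le k\le\mu/2\le j/2$. As $x^N\le0$, we have
$x^N\le(1-k/j)x^N$. Lemma~\ref{lem:scale} gives
\[
V(z)-sk=V(q,j-k)\le(1-k/j)V(z)+C .
\]
So $V(z)\le(s+\gamma/2)j$, and $b_\nu(z)\le-\gamma j/2\le-M$.

(c) Let $z=(q,j)$ with $q$ live, and let $i\ge i_0$. Then
$T_\nu(z,i)\le T_{s_q}(z,i)-E$ for all $\nu<s_q$ in $\Sigma$. Indeed,
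$T_\nu\le\Delta'+(s_q-\gamma)i$. On the other hand, $V\ge V^x$ gives
$b_{s_q}(z)\ge-\Delta'$, so $T_{s_q}\ge-\Delta'+s_qi$.

\smallskip\noindent\emph{Step 3: $U$ satisfies an option of $O_q$ at $(q,i)$ if
$q$ is live and $i\ge i_0$, or if $q$ is dead and $i\ge0$.}
We check the hypotheses of Lemma~\ref{lem:deform}. Let $z=(q,j)$ be regular with
slope $s$. Suppose first that $q$ is live and $j\le J$. Going back from $z$ by
$p$ times the period of its piece shows that $s=s_q$. So $z$ is balanced by (c).

In all other cases, let $\nu_-<s<\nu_+$ and write $b_\nu=b_\nu(z)$. By (a), (b)
and \eqref{eq:nobump}, we have $F_{\nu_+}(b_{\nu_+})=F^0_{\nu_+}(b_{\nu_+})$.
Also $F_s\ge F^0_s$, and $\nu\mapsto F^0_\nu(b_\nu)+h\nu^2$ is concave. This
proves \eqref{eq:bal}, unless $\nu_-=\nu_t$ for some $t$ and
$F_{\nu_t}(b_{\nu_t})=\min(b_{\nu_t},\Delta')$.

In that case, define $\tilde\chi$ on $[\nu_t,\infty)$ as follows. It equals
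$-\theta$ at $\nu_t$, equals $\chi$ from $\nu_t+\gamma$ on, and is linear in
between. The linear part has slope $\alpha_t$, so $\tilde\chi$ is convex. Hence
\[
\psi(\nu)=\min\bigl(-\tilde\chi(\nu),\ \lambda b_\nu+h_1\nu+\theta\bigr)
\]
is concave. At $s$ and at $\nu_+$ we have $\psi(\nu)-h\nu^2=F^0_\nu(b_\nu)$. At
$\nu_t$, the choice of $\theta$ gives
\[
\psi(\nu_t)-h\nu_t^2\ \ge\ \min(\Delta',\lambda b_{\nu_t}+\Delta')\ \ge\
\min(b_{\nu_t},\Delta').
\]
So \eqref{eq:bal} holds in this case too.

For the second hypothesis it suffices to show
$A((q,j_0+p),i)\le A((q,j_0),i)$. Let $q$ be live. When we pass from $j_0$ to
$j_0+p$, the terms $A_\nu$ with $\nu\ge s_q$ do not increase, and the other
terms are at most $A_{s_q}$ by (c). Now let $q$ be dead and
$j\in\{j_0,j_0+p\}$. By (a) we have $\lambda b_\nu\le-M$, so the second argument
attains the minimum in $F^0_\nu$. With \eqref{eq:nobump} this gives
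\[
T_\nu((q,j),i)=\lambda V(q,j)+\theta+\nu(i+h_1-\lambda j)-h\nu^2 .
\]
By the choice of $h_1$, the term $T_{L+1}$ exceeds all others by at least
$E\ge2\eta$. So $A=A_{L+1}$ at both positions, and $b_{L+1}(q,j)$ decreases
with $j$.

\smallskip\noindent\emph{Step 4: gluing.}
From the definitions, $g_\nu(b)\le\max(-\chi_0+\eta,\,b)$ for all $\nu$ and $b$,
and $g_{\nu_t}(b)=b$ for $|b|\le\Delta'$. For dead $q$, the first fact and (a),
used at a column $j<j_0+p$, give
\begin{equation}\label{eq:dead}
U(q,i)<-\Delta'-L(i_0+2)\qquad\text{for }0\le i\le i_0+1 .
\end{equation}
For live $q$ and $j\ge j_0$ we have $b_{s_q}(q,j)\ge V^x(q,j)-s_qj$. The right
side lies in $[-\Delta',\Delta']$ and depends only on $j$ modulo $p$. So the
second fact, applied to $A_{s_q}$, gives $U(q,i)\ge-\Delta'-L|i|$ for all $i$,
and $U(q,i)\ge V^x(q,i)$ for $i\ge j_0$. For $i\in\{i_0,i_0+1\}$, the first fact
with $j=i$ gives the opposite inequality. Thus $U=V^x$ on live states in columns
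$i_0$ and $i_0+1$.

Let $\widetilde U(q,i)=V^x(q,i)$ if $q$ is live and $i\le i_0$, and let
$\widetilde U(q,i)=U(q,i)$ otherwise. We check that this is a solution.
\begin{itemize}
\item For $i>i_0$ we use Step~3, since $\widetilde U=U$ from column $i_0$ on.
\item For live $q$ and $1\le i\le i_0$, take an option that $V$ satisfies at
$(q,i)$. Its triples leading to live states involve the same values for
$\widetilde U$. Those leading to dead states hold by \eqref{eq:dead}. The
condition in column $0$ is inherited from $V$.
\item For dead $q$ and $0\le i\le i_0$, take the option from Step~3. By
\eqref{eq:dead} and the lower bound on $U$ at live states, all its triples lead
to dead states, where $\widetilde U=U$. For $i=0$, its triple $(q,1,-L)$ gives
the condition in column $0$.
\end{itemize}
Now \eqref{eq:lift} follows from the definition of $\widetilde U$ and from
\eqref{eq:dead}. Finally, \eqref{eq:lower} gives
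$\widetilde U(q^*,0)\ge g_{-L-1}(-u)\ge-2M-\eta$, and $2M+\eta$ is
$\Delta$-small.
\end{proof}

\begin{lemma}\label{lem:sat}
For every $\Delta$-vector $x$ there is a solution $\widetilde U$ that satisfies
\eqref{eq:lift} and has $\widetilde U(q,0)>-B^n(\Delta+1)$ for all $q\in R$.
\end{lemma}
\begin{proof}
We prove the claim with $B^k$ in place of $B^n$, by induction on the number $k$
of entries $-\infty$. For $k=0$ take $V^x$. Otherwise let $U_1$ and $q^*$ be
given by Lemma~\ref{lem:lift}, and put $\Delta_1=B(\Delta+1)-1$. Changing
$x_{q^*}$ to $-\Delta_1$ gives a $\Delta_1$-vector $x'$ with $V^{x'}\le U_1$.
The solution given by the induction hypothesis for $x'$ is as required.
\end{proof}

\begin{lemma}\label{lem:small}
All entries of $x^*=V^*(\cdot,0)$ are less than $B^{n^2}$.
\end{lemma}
\begin{proof}
Let $a$ be the largest entry, and call $a-x_q^*$ the \emph{depth} of $q$. Let
$\Delta\in\N$ be such that the set $S$ of states of depth at most $\Delta$ is
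not all of $R$. We claim that some state outside $S$ has depth less than
$B^n(\Delta+1)$. Starting from $\Delta=0$ and applying the claim repeatedly
shows that all depths are less than $B^{n^2}$. This proves the lemma, since
$\bot$ has depth $a$.

Suppose that the claim fails. Let $x$ equal $x^*-a$ on $S$ and $-\infty$
elsewhere, so that $V^x\le V^*-a$. Take $\widetilde U$ from Lemma~\ref{lem:sat},
and consider the solution
\[
V'=\min(V^*,\ \widetilde U+a-1).
\]
In column $0$ it equals $x^*-1\ge0$ on $S$, and it equals $x^*$ outside $S$.
Take an initial option that $V^*$ satisfies at $(q,0)$. If $q\notin S$, then
$V'$ satisfies it because $V'\le V^*$. If $q\in S$, then \eqref{eq:lift} gives,
for each of its triples,
\[
\widetilde U(r,d)+a+c\ \le\ \max\bigl(V^*(r,d)+c,\ a-\Delta\bigr)\ \le\ x_q^*,
\]
so $V'$ satisfies it again. Thus $V'$ is a full solution that lies strictly
below $V^*$ on $S\times\{0\}$. This contradicts Lemma~\ref{lem:full}.
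\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Lemma~\ref{lem:small}, the Lipschitz property and \eqref{eq:stage} give the
bound on finite values. Up to an additive constant, $x^*$ is a $\Delta$-vector
for a small $\Delta$. By Lemma~\ref{lem:tail}, there are small $j_0$ and $p$
such that, from column $j_0$ on, $V^*$ is an arithmetic progression on each
class modulo $p$.

Fix $q\in Q$ and $m$ with $l+(j_0+1)P\le m<l+(j_0+1+p)P$. By \eqref{eq:stage},
either $W(q,m+kpP)$ is infinite for all $k$, or it is a fixed minimum of maxima
of affine functions of $k$ with small integer coefficients. Beyond a small value
of $k$, the order between any two such functions no longer changes. From there
on, $W(q,m+kpP)$ coincides with one of them. So we can take $P_0=pP$ and a small
$m_0$.
\end{proof}

\section{Undecidability Results}\label{sec:undec}

In higher dimensions the unknown initial credit problem behaves differently.
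Player~0 can choose a unit of measurement so large that the credit becomes
negligible.

\begin{theorem}\label{thm:undec}
The unknown initial credit problem is undecidable for one-counter energy games
of dimension at least $3$, even with weights in $\{-1,0,1\}$.
\end{theorem}
\begin{proof}
We reduce from the halting problem for deterministic two-counter machines that
start with empty counters. Let $r\in\Z^3$ be the current energy minus the
initial credit, and let $\kappa$ be the sum of the components of the credit. As
long as Player~1 has not lost, all $r_i$ are at least $-\kappa$. Outside the
tests below, the counter is updated together with $r$ so that it equals
$r_1+r_2+r_3$. Larger updates are split into unit steps, increments first, and
Player~1 loses if the counter would become negative. We use two gadgets.
\begin{itemize}
\item $\mathrm{Test}(i)$. Player~1 must count the counter down to zero, paying for
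each step with one unit from an energy component other than $i$. The game then
enters a loop of weight zero. He wins if $r_i=0$ and loses if $r_i>\kappa$.
\item $\mathrm{Loop}(v,i)$, where $v_i=-1$. Player~1 adds $v$ to $r$ as often as
he likes. Then Player~0 either starts $\mathrm{Test}(i)$ or lets the game
continue. The \emph{ideal} effect of the loop is $r\mapsto r+r_iv$.
\end{itemize}
The machine's counters $c_1,c_2$ are represented by $r=(xk,0,k)$, where
$x=2^{c_1}3^{c_2}$ and $k\ge1$. For $\pi\in\{2,3\}$ we use the following pairs
of loops, listed with their ideal results.
\[
\begin{array}{lll}
\text{increment:}&\mathrm{Loop}((-1,\pi,0),1);\ \mathrm{Loop}((1,-1,0),2)&(\pi xk,0,k)\\
\text{decrement:}&\mathrm{Loop}((0,\pi,-1),3);\ \mathrm{Loop}((0,-1,1),2)&(xk,0,\pi k)\\
\text{subtraction:}&\mathrm{Loop}((-1,1,-1),3);\ \mathrm{Loop}((0,-1,1),2)&((x-1)k,0,k)
\end{array}
\]
At the start, Player~0 adds $(1,0,1)$ to $r$ a positive number $k$ of times. If
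she never stops, she loses. Then the machine is emulated. At a zero test of the
counter with prime $\pi$, Player~1 announces a residue $a$ modulo $\pi$. If
Player~0 accepts it, the emulation treats that counter as positive iff $a=0$. If
she disputes it, Player~1 performs a number of subtractions that is congruent to
$a$ modulo $\pi$, and then $\mathrm{Test}(1)$ is played. The halting state has a
loop of negative weight.

If the machine does not halt, Player~1 wins with credit zero. He executes all
loops ideally and announces the true residues. In a dispute he subtracts exactly
$x$ times.

Suppose that the machine halts, and fix any credit. Let $T$ bound the number of
loops in any prefix of the correct emulation followed by $x+1$ subtractions,
where $x$ is the current code. Player~0 chooses $k>4^T\kappa$. She starts the
test after a loop whenever $r_i>\kappa$. So every loop that Player~1 survives is
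iterated a number of times that is within $\kappa$ of the value of $r_i$ on
entry. If $r$ differed from its ideal value by $\varepsilon$ in the maximum norm
before the loop, it differs by at most $4\varepsilon+3\kappa$ afterwards. Thus
the error is at most $(4^T-1)\kappa$ during the first $T$ loops.

If all announced residues are correct for the ideal computation, the halting
state is reached. Otherwise Player~0 disputes the first wrong one, and Player~1
cannot stop after exactly $x$ subtractions. If he stops earlier, then
$r_1>\kappa$ and he fails the test. After $x+1$ subtractions we would have
$r_1<-\kappa$. So he loses in every case.
\end{proof}

\section{Conclusion and future work}

With one energy dimension, both initial credit problems for one-counter games
are PSPACE-complete, and the winning sets can be constructed. So an energy
objective costs no more than a reachability objective on these graphs. Likewise,
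zero tests in the simulated system do not make simulation by a one-counter net
harder.

Theorems~\ref{thm:main} and~\ref{thm:undec} settle the decidability of the
unknown initial credit problem in every dimension except two, which we leave
open. We also do not settle limit-average games on one-counter automata, the
other question raised in \cite{A}. On these graphs Player~0 may be able to force
an arbitrarily large loss once without affecting the long-run average, so
Theorem~\ref{thm:main} does not apply directly.

\end{document}
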